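\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathbf R}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\fr}{\mathbf{fr}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\un}{\mathbf{un}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\UAut}{UAut}
\DeclareMathOperator{\DAut}{DAut}
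\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Quantum nilpotent algebras at roots of unity]{Automorphisms of quantum nilpotent algebras\\ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CGL extensions, root of unity quantum cluster algebras, Makar-Limanov invariant, Azumaya locus, infinite transitivity}
\subjclass[2020]{Primary 16W20; Secondary 13F60, 14R20, 16S36, 17B37}

\begin{abstract}
Goodearl and Yakimov posed the problem of treating the automorphism groups of quantum nilpotent algebras at roots of unity. We prove a structure theorem for these groups in characteristic zero, valid for finitely generated root of unity upper quantum cluster algebras. First, a subalgebra defined by the exchange matrix and the ramification of the frozen variables is shown to be the Makar-Limanov invariant. In the connected graded case it is the fixed ring of the unipotent automorphisms, and the full automorphism group acts on it through a finite extension of a diagonal group. Second, the central elements of this subalgebra separate the general orbits of the group generated by the locally nilpotent derivations. As an application, for $\g\ne\mathfrak{sl}_2$ simple and $\ep$ of good order, the automorphism group of $\UU_\ep^+(\g)$ acts $m$-transitively, for every $m$, on the set of all simple modules of maximal dimension.
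\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the symmetry of quantum nilpotent algebras whose parameters are roots of unity. Quantum nilpotent algebras, also called CGL extensions, are iterated skew polynomial rings with a suitable torus action. They include quantum matrices, quantized Weyl algebras and the quantum Schubert cell algebras $\UU_q^+[w]$. For generic parameters they have few automorphisms. Yakimov proved the Andruskiewitsch--Dumas and Launois--Lenagan conjectures, by which the automorphism groups of $\UU_q^+(\g)$ and of square quantum matrices are finite extensions of tori \cite{Y1,Y2}. Goodearl and Yakimov then showed that the unipotent automorphisms of a connected graded, symmetric, saturated CGL extension fix a large subalgebra, its core \cite{GY1}. They asked whether cluster methods and discriminants could be combined to treat the specializations of these algebras at roots of unity.

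The known results at roots of unity concern special families or special subgroups. The discriminant method of Ceken, Palmieri, Wang and Zhang \cite{CPWZ1,CPWZ2} applies to quantum affine spaces and to quantized Weyl algebras \cite{LY}. Discriminants of quantum Schubert cells were computed in \cite{NTY}, but over the Frobenius center, which automorphisms need not preserve. Gaddis and Lamkin \cite{GL} found a free group of automorphisms of square quantum matrices. Recently Wu and Yakimov \cite{WY} determined the finite groups of automorphisms of root of unity quantum cluster algebras that fix the center or the Frobenius center pointwise.

We show that the full automorphism group is governed by ramification. Each frozen variable of such an algebra $R$ defines a divisor on the spectrum of the center, and is called \emph{ramified} if $R$ is not Azumaya at the generic point of this divisor. This is decided by a system of linear congruences. Discard the unramified frozen variables and all exchangeable variables joined to them by paths in the exchange quiver. The remaining variables define a subalgebra $C$, which we again call the \emph{core}. The first main result, Theorem \ref{main}, states that $C$ is the common kernel of the locally nilpotent derivations of $R$. If $R$ is connected graded, then $\Aut(R)$ acts on $C$ through a finite extension of a diagonal group. Thus $\Aut(R)$ is itself such an extension exactly when all frozen variables are ramified. At the other extreme, when $C$ consists of scalars, $\Aut(R)$ acts infinitely transitively on a dense open set of simple modules. This happens whenever a specialization of a CGL extension is Calabi--Yau. The order of the root of unity is arbitrary in these results.

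Both extremes occur among the quantum Schubert cell algebras. For a good prime order $\ell$, the first occurs exactly when $\ell\nmid\det(1+w)$ (Theorem \ref{det}). The second main result, Theorem \ref{azu}, identifies the open orbit when no frozen variable is ramified and $\g$ has finite type: it is the whole Azumaya locus. In particular, any finite list of nonisomorphic simple $\UU_\ep^+(\g)$-modules of maximal dimension is carried to any other such list of the same length by an automorphism. The Andruskiewitsch--Dumas rigidity therefore fails at roots of unity in a very strong way.

The rigidity theorem for quantum tori of \cite{Y1} gives too little here, and we replace it by the invariance of a logarithmic differential form on the center. The underlying ideas come from several sources. The use of the ramification divisor is that of \cite{CPWZ1}. Logarithmic forms have been known to obstruct families of affine lines since Iitaka \cite{Ii}. Valuations attached to such forms appear in \cite{GHK}, and valuations were applied to automorphisms of commutative rings in \cite{MS,Liu}. Our basic derivations are analogs of Demazure roots, and they extend the elementary automorphisms in \cite{CPWZ2,GL}. The passage from an open orbit to infinite transitivity is a theorem of \cite{AFKKZ}.

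The results apply to the specializations of all symmetric CGL extensions that satisfy the hypotheses of the integral cluster structure theorem of \cite{GY3}; see \S\ref{sCGL}. We do not give generators for $\Aut(R)$ when $C\ne R$. That problem contains the corresponding one for polynomial rings.

Throughout, $\KK$ is an algebraically closed field of characteristic zero, and automorphisms and derivations are $\KK$-linear. We write $[j,k]=\{j,\dots,k\}$ and abbreviate ``locally nilpotent derivation'' to LND. An action is \emph{infinitely transitive} if it is $m$-transitive for all $m\ge1$.

\section{Cluster orders and CGL extensions}

This section introduces the algebras for which the main theorem is proved and describes their ramification. We then show that specializations of symmetric CGL extensions are among them.

\subsection{Cluster orders}
Fix positive integers $\ell$ and $N$, a partition $[1,N]=\ex\sqcup\fr\sqcup\inv$, and a division algebra $\FF$ over $\KK$. A \emph{seed} $t$ consists of \emph{cluster variables} $y_1,\dots,y_N\in\FF^*$ and an integer $N\times\ex$ matrix $(b_{jk})$ with skew-symmetrizable principal part and nonzero columns $b^k$. We require that $y_iy_j=q_{ij}y_jy_i$ for scalars with $q_{ij}^\ell=1$, and that the monomials $y^g=y_1^{g_1}\cdots y_N^{g_N}$, $g\in\Zset^N$, form a basis of a quantum torus $\TT_t$ with $\Fract\TT_t=\FF$. Let $\TT_t^+$ be the span of the $y^g$ with $g_i\ge0$ for all $i\in\fr$. The $y_i$ with $i\in\fr$ are called \emph{frozen}; those with $i\in\inv$ play the role of inverted coefficients.

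\begin{definition}\label{order}
A \emph{cluster order} is a finitely generated subalgebra $R\subseteq\FF$ with a family of seeds, permuted transitively by the group generated by involutions $\mu_k$, $k\in\ex$, such that the following hold.
\begin{enumerate}
\item[(i)] The matrix of $\mu_kt$ has entries $-b_{ij}$ if $k\in\{i,j\}$, and $b_{ij}+(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)/2$ otherwise. Its cluster variables are the $y_j$, $j\ne k$, and an element $y_k'$ with
\begin{equation}\label{exch}
y_ky_k'=c\,y^{[b^k]_+}+c'\,y^{[-b^k]_+},\qquad c,c'\in\KK^*.
\end{equation}
Here $[\,\cdot\,]_+$ is the positive part. If $j,k\in\ex$ and $b_{jk}=0$, then $\mu_j\mu_kt=\mu_k\mu_jt$.
\item[(ii)] $R$ contains all cluster variables, and $R=\bigcap_t\TT_t^+$.
\end{enumerate}
We call $R$ \emph{connected graded} if $R=\bigoplus_{d\ge0}R^d$ with $R^0=\KK$ and all cluster variables homogeneous.
\end{definition}

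Every finitely generated root of unity upper quantum cluster algebra \cite{NTY} whose exchange matrix has no zero column is a cluster order. The case $\ell=1$ gives classical upper cluster algebras.

Let $R$ be a cluster order with center $Z$. Put $K=\Fract Z$, and let $X$ be the maximal spectrum of $Z$. The elements $y_i^\ell$ are central. With $f_t=\prod_{k\in\ex}y_k^\ell$ we have
\[
R[f_t^{-1}]=\TT_t^+,\qquad Z[f_t^{-1}]=Z(\TT_t^+).
\]
The latter is a normal domain spanned by central monomials. Denote by $\theta_{t,i}$ the derivation of $\FF$ with $\theta_{t,i}(y^g)=g_iy^g$. The restrictions of $\theta_{t,1},\dots,\theta_{t,N}$ to $K$ form a $K$-basis of the derivations of $K$. The units of a quantum torus are the scalar multiples of monomials, so \eqref{exch} for the seed $\mu_kt$ shows that
\begin{equation}\label{nonunit}
y_k\ \text{is not a unit of}\ \TT_{\mu_kt},\qquad\forall k\in\ex.
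\end{equation}

\begin{lemma}\label{basic}
{\rm(a)} $Z$ is a finitely generated normal domain, and $R$ is a finite $Z$-module.

{\rm(b)} No height one prime of $Z$ contains all the $f_t$.
\end{lemma}

\begin{proof}
(a) (Compare \cite{HLY}.) The ring $Z=\bigcap_tZ[f_t^{-1}]$ is normal. Since $\TT_t^+$ is finite over its center, the minimal polynomial over $K$ of any $r\in R$ has coefficients in every $Z[f_t^{-1}]$. So $R$ is a finitely generated PI algebra integral over $Z$. Now apply Shirshov's theorem and the Artin--Tate lemma \cite[\S\S13.8--13.9]{MR}.

(b) If $\p$ contained all $f_t$, then $\{a\in K\mid a\p\subseteq Z\}$ would lie in $\bigcap_tZ[f_t^{-1}]=Z$. This is false for a height one prime of a noetherian normal domain.
\end{proof}

The \emph{Azumaya locus} of $R$ is the dense open set of those $\m\in X$ for which $R_\m$ is Azumaya. Its points correspond bijectively to the isomorphism classes of simple $R$-modules of maximal dimension \cite[Chapter III.1]{BG}.

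\subsection{Ramification}
A height one prime $\p$ of $Z$ is \emph{ramified} if $R_\p$ is not Azumaya. These primes are permuted by $\Aut(R)$.

\begin{lemma}\label{ram}
{\rm(a)} For $i\in\fr$ and every seed $t$, we have $y_iR=Ry_i=R\cap y_i\TT_t^+$. This ideal is completely prime, and $\p_i:=Z\cap y_iR$ is the only height one prime of $Z$ containing $y_i^\ell$.

{\rm(b)} Every ramified prime is one of the $\p_i$. Given any seed, $\p_i$ is unramified if and only if some monomial $y^g$ with $g_i=1$ is central.
\end{lemma}

\begin{proof}
(a) The ideal $P_t=R\cap y_i\TT_t^+$ is completely prime. Let $t'=\mu_kt$. One of the two monomials in \eqref{exch} does not involve $y_i$, so $f_t\notin P_{t'}$. If $r\in P_t$, then $f_t^Mr\in y_iR\subseteq P_{t'}$ for large $M$, whence $r\in P_{t'}$. Thus $P_t$ is independent of $t$. It equals $\bigcap_ty_i\TT_t^+=y_iR$, and likewise $Ry_i$. In $Z[f_t^{-1}]$, the radical of the ideal generated by $y_i^\ell$ is $\p_iZ[f_t^{-1}]$. The last claim follows from Lemma \ref{basic}(b).

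(b) If $\p$ is not one of the $\p_i$, then $R_\p$ is a central localization of some $\TT_t$, and $\TT_t$ is Azumaya. The ring $R_{\p_i}$ is a central localization of $A=\TT_t^+[y_j^{-1}\mid j\ne i]$ for any $t$. Let $z=y^g$ be a central monomial with $e=g_i>0$ minimal. If $e=1$, then $A$ is a polynomial ring in $z$ over a quantum torus, so it is Azumaya. If $e>1$, then $\p_iR_{\p_i}=y_i^eR_{\p_i}$ is not a semiprime ideal, so $R_{\p_i}$ is not Azumaya.
\end{proof}

We call $y_i$ \emph{ramified} if $\p_i$ is, and write $\un\subseteq\fr$ for the set of indices of the unramified frozen variables.

\subsection{Symmetric CGL extensions}\label{sCGL}
Let
\[
\RR=\mathbb F[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
be a symmetric CGL extension over a field $\mathbb F$, as in \cite[\S2]{GY1}. Write $\RR_{[j,k]}$ for the subalgebra generated by $x_j,\dots,x_k$. For $j<k$ one has $\sigma_k(x_j)=\lambda_{kj}x_j$ and $\delta_k(x_j)\in\RR_{[j+1,k-1]}$, where $(\lambda_{kj})$ is multiplicatively skew-symmetric. Each $\RR_{[j,k]}$ is a symmetric CGL extension, with its generators adjoined in either order. Order the monomials lexicographically with $x_N>\dots>x_1$. The exponents of leading monomials add under multiplication.

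By \cite[\S\S3, 5]{GY2}, there is a function $\eta$ on $[1,N]$ with the following properties. Up to scalars, the homogeneous prime elements of $\RR_{[j,k]}$ correspond to the level sets $E$ of $\eta|_{[j,k]}$. The element $y_E$ attached to $E$ depends only on $E$ and has leading term $\prod_{i\in E}x_i$. Put $y_\varnothing=1$. Let $p(k)$ and $s(k)$ be the predecessor and successor of $k$ in its level set, when they exist, and put $y_k=y_{\{k,p(k),p^2(k),\dots\}}$. Then $y_k=x_k$ if $k$ has no predecessor, and otherwise
\begin{equation}\label{rec}
y_k-y_{p(k)}x_k\in\RR_{[1,k-1]}.
\end{equation}
Let $\Xi_N$ be the set of orderings $\tau$ of $[1,N]$ whose initial segments are intervals. The homogeneous prime elements attached to these intervals form a set $Y_\tau$ of $N$ elements.

Suppose $\DD\subseteq\mathbb F$ is a subring such that the $\DD$-span $\RR_\DD$ of the ordered monomials is a ring containing $y_1,\dots,y_N$, and such that $\DD^*$ contains square roots of the $\lambda_{kj}$. Suppose also that Conditions (A), (B) and the normalization condition of \cite[\S3.4]{GY3} hold. Condition (A) says that these square roots generate a group without elements of order $2$. Condition (B) holds when the torus eigenvalues $\lambda_k$ in the definition of a CGL extension are powers of one parameter. The normalization is a condition on the scaling of the $x_k$.

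\begin{theorem}[{\cite[Theorem 8.2]{GY2}, \cite[Theorem A and \S4]{GY3}}]\label{GY}
Under these hypotheses, $\RR_\DD$ is a quantum cluster algebra over $\DD$, equal to its upper cluster algebra, with exchange matrices of full rank and no inverted frozen variables. Up to units of $\DD$, the initial cluster is $(y_1,\dots,y_N)$, the frozen variables are the $y_k$ for which $k$ has no successor, and every $Y_\tau$ is a cluster.
\end{theorem}

The hypotheses pass to each $\RR_{[j,k]}$, since the theorem places all $y_E$ in $\RR_\DD$. By a \emph{root of unity specialization} of $\RR$ we mean an algebra $R=\RR_\DD\otimes_\DD\KK$, formed along a homomorphism $\DD\to\KK$ that sends all $\lambda_{kj}$ to roots of unity. It is an iterated skew polynomial ring over $\KK$. We use the same letters for elements and their images.

\begin{proposition}\label{spec}
A root of unity specialization $R$ is a cluster order with $\inv=\varnothing$. Moreover:

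{\rm(a)} A frozen variable $y_k$ is unramified if and only if there is $g\in\Zset^N$ with $g_k=1$ and $\prod_j\lambda_{ij}^{g_j}=1$ for all $i$.

{\rm(b)} In the initial seed, $b_{s(k),k}\ne0$ for all $k\in\ex$.
\end{proposition}

\begin{proof}
Choose $\ell$ with $\lambda_{kj}^\ell=1$ in $\KK$ for all $k,j$. Specialize the inclusion of $\RR_\DD$ in the quantum torus of a seed. This shows that the monomials in the variables of that seed remain linearly independent in $R$. So the seeds specialize to seeds, Definition \ref{order}(i) holds, and $R\subseteq\TT_t^+=R[f_t^{-1}]$ for all $t$.

Let $f_\tau$ be the element $f_t$ for the cluster $Y_\tau$. We prove by induction on $N$ that $R=\bigcap_{\tau\in\Xi_N}R[f_\tau^{-1}]$. The case $N=1$ is trivial. Let $r$ lie in the intersection, and put $R'=R_{[1,N-1]}$. Let $E$ and $E'$ be the level sets containing $N$ and $1$, and put $a=y_{E\setminus\{N\}}$ and $b=y_{E'\setminus\{1\}}$.

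If $\tau$ consists of $\tau'\in\Xi_{N-1}$ followed by $N$, then $f_\tau$ is a scalar multiple of $f_{\tau'}a^\ell$. Hence $r=\sum_{j\le n}r_jx_N^j$ with $r_j\in\Fract R'$, and the induction hypothesis gives $a^{\ell M}r_j\in R'$ for large $M$. The same argument with the orderings that end in $1$ gives $rb^{\ell M}\in R$. If $a=1$, we are done. Otherwise $aR'$ is a completely prime ideal of $R'$, by induction and Lemma \ref{ram}(a).

The top $x_N$-coefficient of $rb^{\ell M}$ is $r_nb_0$, where $b_0\in R'$ has leading monomial involving only the $x_j$ with $j\in E'\setminus\{1\}$. This set does not contain $\min E$, whereas $x_{\min E}$ occurs in the leading monomial of $a$. Thus $b_0\notin aR'$. If $m>0$ and $a^mr_n\in R'$, then $(a^mr_n)b_0\in aR'$, and so $a^{m-1}r_n\in R'$. Therefore $r_n\in R'$. Subtracting $r_nx_N^n$ and repeating gives $r\in R$.

(a) Let $\bar e_j\in\Zset^N$ be the leading exponent of $y_j$. These vectors form a basis of $\Zset^N$. Comparison of leading terms shows that $y^h$ is central exactly when $g=\sum_jh_j\bar e_j$ satisfies $\prod_j\lambda_{ij}^{g_j}=1$ for all $i$. For frozen $k$ we have $g_k=h_k$. Apply Lemma \ref{ram}(b).

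(b) If $b_{s(k),k}=0$ in the initial seed $t$, then $\theta_{t,s(k)}$ kills $y_k'$, so it preserves $\TT_{\mu_kt}$. By \eqref{rec} it sends $x_{s(k)}$ to $y_k^{-1}y_{s(k)}$. This contradicts \eqref{nonunit}.
\end{proof}

\section{Automorphisms of cluster orders}

In this section we define the core of a cluster order $R$, state the main theorem, and derive its consequences for full automorphism groups. The proof occupies \S\ref{sproof}.

\subsection{The core}
Given a seed, let $J$ be the smallest subset of $[1,N]$ that contains $\un$ and satisfies
\[
j\in J,\quad k\in\ex,\quad b_{jk}\ne0\quad\Longrightarrow\quad k\in J.
\]
Put $I=[1,N]\setminus J$. The vanishing of $b_{jk}$ for all $j\in J$ and $k\in I\cap\ex$ is preserved by matrix mutation. Since mutation is involutive, $J$ does not depend on the seed. For $k\in I\cap\ex$, the relation \eqref{exch} involves only indices in $I$. So the division subalgebra $\FF_I$ generated by the $y_i$, $i\in I$, does not depend on the seed either.

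\begin{definition}
The \emph{core} of $R$ is $C=R\cap\FF_I$.
\end{definition}

Thus $C=R$ exactly when all frozen variables are ramified. The monomials in the $y_j$, $j\in J$, are left linearly independent over $\FF_I$. Hence $\TT_{t,I}:=\TT_t\cap\FF_I$ is the quantum torus generated by the $y_i$, $i\in I$. The field $K_I:=K\cap\FF_I$ is generated by the central monomials in $\TT_{t,I}$, and it equals $\Fract(Z\cap C)$.

\begin{lemma}\label{noeth}
The core is right noetherian. If $R$ is connected graded, then $C$ is a finitely generated graded subalgebra.
\end{lemma}

\begin{proof}
Fix a seed $t_0$. Let $\rho:\bigoplus_{g\in\Zset^J}\FF_Iy^g\to\FF_I$ be the constant term with respect to its variables $y_j$, $j\in J$. If $t$ is obtained from $t_0$ by mutations in $I$, then $\rho(R)\subseteq\TT_t^+\cap\FF_I$. Mutations in $J$ commute with those in $I$ and do not change $\TT_t^+\cap\FF_I$. Hence this inclusion holds for all $t$, and $\rho$ is a left $C$-linear retraction of $R$ onto $C$. It follows that $\mathfrak aR\cap C=\mathfrak a$ for every right ideal $\mathfrak a$ of $C$. Since $R$ is noetherian, $C$ is right noetherian. In the graded case, $C=R\cap\TT_{t,I}$ is connected graded, and so it is finitely generated.
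\end{proof}

Let $\DAut(C)$ be the group of automorphisms of $C$ for which the $y_i$, $i\in I$, of a given seed are eigenvectors. It is a closed subgroup of $(\KK^*)^I$. By \eqref{nonunit}, its elements scale the two terms of \eqref{exch} equally for $k\in I\cap\ex$. So they scale all cluster variables in $C$, and the group does not depend on the seed. In the setting of \S\ref{sCGL} with $C=R$, they scale the generators $x_k$.

\subsection{Main theorem}
The \emph{Makar-Limanov invariant} $\ML(R)$ is the intersection of the kernels of all LNDs of $R$. Let $\SAut(R)$ be the group generated by their exponentials. If $R$ is connected graded, $\UAut(R)$ denotes the group of \emph{unipotent} automorphisms, those $\psi$ with $\psi(r)-r\in\bigoplus_{e>d}R^e$ for all $d$ and all $r\in R^d$.

\begin{theorem}\label{main}
Let $R$ be a cluster order with core $C$.

{\rm(a)} $\ML(R)=C$. In particular, every automorphism of $R$ maps $C$ onto itself.

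{\rm(b)} The image $G$ of $\Aut(R)$ in $\Aut(C)$ normalizes $\DAut(C)$, and $G\cap\DAut(C)$ has at most countable index in $G$.

{\rm(c)} If $R$ is connected graded, this index is finite. If in addition $N\ge2$, then $C$ is the fixed ring of $\UAut(R)$.

{\rm(d)} There is a dense open subset of $X$ in which two points lie in the same $\SAut(R)$-orbit if and only if all functions in $Z\cap C$ agree on them. If $C=\KK$ and $N\ge2$, then $\SAut(R)$ has an open orbit in $X$ and acts on it infinitely transitively.
\end{theorem}

\subsection{Full automorphism groups}
For $\ex=\varnothing$, the next result gives the criterion of \cite{CPWZ2} for quantum affine spaces.

\begin{corollary}\label{dich}
For a connected graded cluster order $R$ with $N\ge2$, the following are equivalent.
\begin{enumerate}
\item[(i)] All frozen variables are ramified.
\item[(ii)] $R$ has no nonzero LND.
\item[(iii)] $\UAut(R)=\{\mathrm{id}\}$.
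\item[(iv)] The automorphisms that scale all cluster variables form a normal subgroup of finite index in $\Aut(R)$.
\item[(v)] $\Aut(R)$ acts locally finitely on $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, conditions (i)--(iii) all say that $C=R$, and they imply (iv). As $R$ lies in a quantum torus, (iv) implies (v). If (i) fails, Lemma \ref{l1} below provides automorphisms that send an unramified frozen variable to elements of unbounded degree, so (v) fails.
\end{proof}

\begin{corollary}
If all frozen variables of a cluster order $R$ are ramified, then $R[s_1,\dots,s_d]\cong B[s_1,\dots,s_d]$ implies $R\cong B$, for every algebra $B$ and every $d$.
\end{corollary}

\begin{proof}
The ring $R[s_1,\dots,s_d]$ is a cluster order, with the $s_j$ as additional unramified frozen variables, and its core is $R$. So its Makar-Limanov invariant is $R$ for all $d$. For a finitely generated domain of finite Gelfand--Kirillov dimension in characteristic zero, this implies the stated cancellation property \cite[Theorem 3.3]{BZ}.
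\end{proof}

\begin{corollary}\label{CY}
Let $R$ be a root of unity specialization of a symmetric CGL extension, with $N\ge2$. If no frozen variable is ramified, then $C=\KK$, and $\SAut(R)$ acts infinitely transitively on a dense open subset of the Azumaya locus. This holds whenever $R$ is Calabi--Yau.
\end{corollary}

\begin{proof}
Proposition \ref{spec}(b) gives $J=[1,N]$, so Theorem \ref{main}(d) applies. The open orbit meets the Azumaya locus and therefore lies in it. By \cite[\S3.1]{GY1}, where the parameters are arbitrary, the Nakayama automorphism of $R$ multiplies $x_i$ by $\prod_j\lambda_{ij}$. The units of $R$ are scalars, so this automorphism is trivial if $R$ is Calabi--Yau. Then Proposition \ref{spec}(a) applies to every frozen index with $g=(1,\dots,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sproof}
The proof has six steps. Lemmas \ref{l1} and \ref{l2} construct automorphisms, and Lemmas \ref{l3}--\ref{l6} show that the core is rigid.

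\begin{lemma}\label{l1}
For every seed $t$ and every $i\in\un$, some nonzero $K$-multiple of $\theta_{t,i}$ restricts to an LND of $R$. If $R$ is connected graded and $N\ge2$, it can be chosen homogeneous of arbitrarily large degree.
\end{lemma}

\begin{proof}
Choose a central monomial $z=y^g$ with $g_i=1$. After subtracting multiples of $\ell$, we may assume $g_j\le0$ for $j\ne i$. The derivation $z^{-1}\theta_{t,i}$ preserves $\TT_t^+=R[f_t^{-1}]$ and lowers the exponent of $y_i$. Since $R$ is finitely generated, $f_t^Mz^{-1}\theta_{t,i}$ preserves $R$ for large $M$, and it is locally nilpotent. For the last statement, multiply it by a power of $y_j^\ell$ with $j\ne i$.
\end{proof}

\begin{lemma}\label{l2}
Let $H\subseteq\Aut(R)$ be a subgroup that contains, for each $t$ and each $i\in\un$, the one-parameter group of an LND as in Lemma \ref{l1}. Then $K^H\subseteq K_I$ and $R^H\subseteq C$.
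\end{lemma}

\begin{proof}
Let $a\in K^H$. We claim that $\theta_{t,k}(a)=0$ for all seeds $t$ and all $k\in J$. There is a chain $j_0\in\un$, $j_1,\dots,j_d\in\ex$ with $j_d=k$ and $b_{j_{m-1}j_m}\ne0$ for all $m$. We use induction on the least length $d$ of such a chain, for all seeds at once. The case $d=0$ is the hypothesis.

Let $d>0$, and put $j=j_{d-1}$ and $t'=\mu_kt$. By minimality, $b_{j_mk}=0$ for $m<d-1$. Hence $j_0,\dots,j_{d-1}$ is also a chain for $t'$, and both $\theta_{t,j}$ and $\theta_{t',j}$ kill $a$. Their difference kills $y_m^\ell$ for all $m\ne k$, so on $K$ it is a $K$-multiple of $\theta_{t,k}$. The expansion of $(y_k')^\ell$ in $\TT_t$ contains the $\ell$-th powers of both monomials of $y_k'$, and one of them involves $y_j$. Thus $\theta_{t,j}$ does not kill $(y_k')^\ell$, while $\theta_{t',j}$ does. The multiple is therefore nonzero, and the claim follows.

Let $L\subseteq\Zset^N$ be the lattice of exponents of central monomials in one seed $t$. Then $L\cap\Zset^I$ is a direct summand of $L$. So $K=K_I(z_1,\dots,z_{|J|})$ for algebraically independent monomials $z_m$, and the $\theta_{t,k}$, $k\in J$, have the same span on $K$ as the $z_m\partial/\partial z_m$. Hence $a\in K_I$.

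If $r\in R^H$, then its minimal polynomial over $K$ has coefficients in $K^H\subseteq K_I$. So $r$ is algebraic over the degree zero part $\TT_{t,I}$ of the $\Zset^J$-graded domain $\TT_t$. Considering its highest and lowest components for an ordering of $\Zset^J$, we find that $r\in\TT_{t,I}$.
\end{proof}

If $I=\varnothing$, the remaining lemmas are trivial. Assume $n=|I|>0$, and consider the nonzero differential form
\[
\omega_t=\bigwedge_{i\in I}\frac{d(y_i^\ell)}{y_i^\ell}\in\Omega^n_{K/\KK}.
\]
Its value on derivations $D_1,\dots,D_n$ of $K$ is $\det\bigl(D_m(y_i^\ell)/y_i^\ell\bigr)$.

\begin{lemma}\label{l3}
Up to sign, $\omega=\omega_t$ is independent of $t$. If $\p$ is an unramified height one prime of $Z$, then $\omega(D_1,\dots,D_n)\in Z_\p$ for all derivations $D_m$ of $Z_\p$.
\end{lemma}

\begin{proof}
Mutations in $J$ do not affect $\omega_t$. For $k\in I\cap\ex$, the central element $y_k^\ell(y_k')^\ell$ lies in the quantum torus generated by the $y_i$, $i\in I\setminus\{k\}$. So it is algebraic over the field generated by their $\ell$-th powers, which gives $\omega_{\mu_kt}=-\omega_t$.

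For the second statement, choose $t$ with $f_t\notin\p$. The frozen variables indexed by $I$ are ramified. By Lemma \ref{ram}(a), all $y_i^\ell$ with $i\in I$ are therefore units of $Z_\p$.
\end{proof}

\begin{lemma}\label{l4}
Every LND $\partial$ of $R$ vanishes on $C$.
\end{lemma}

\begin{proof}
The function $r\mapsto\max\{m\mid\partial^m(r)\ne0\}$ is additive on products, since $R$ is a domain of characteristic zero. It therefore suffices to show that $\partial(y_i^\ell)=0$ for $i\in I$. We may assume $\partial|_Z\ne0$.

Let $K_0$ be the fraction field of $Z\cap\ker\partial$. Choose $a\in Z$ with $\partial(a)\ne0=\partial^2(a)$, and put $s=a/\partial(a)$. Then $K_0Z=K_0[s]$ is a localization of $Z$, on which $\partial=d/ds$. Every nonzero prime of $K_0[s]$ has an infinite orbit under the translations $\exp(c\partial)$, $c\in\KK$. There are only finitely many ramified primes, so the corresponding height one prime of $Z$ is unramified.

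Let $D_2,\dots,D_n$ be derivations of $K_0$, extended to $K$ by $D_m(s)=0$. By Lemma \ref{l3}, $h=\omega(\partial,D_2,\dots,D_n)$ lies in $K_0[s]$. On the other hand, for $0\ne f\in K_0[s]$, the fractions $D_m(f)/f$ are regular at $s=\infty$, and $\partial(f)/f$ vanishes there. Thus $h$ vanishes at $s=\infty$, and so $h=0$.

The derivations of $K$ are spanned by $\partial$ and derivations of the form $D_m$. Hence the contraction of $\omega$ with $\partial$ is zero. As the $d(y_i^\ell)$ are linearly independent, $\partial(y_i^\ell)=0$ for all $i\in I$.
\end{proof}

Lemmas \ref{l1}, \ref{l2} and \ref{l4} prove part (a) of the theorem. Consequently $\Aut(R)$ acts on $C$, $\FF_I$ and $K_I$.

From now on fix a seed $t$, and write $\theta_j=\theta_{t,j}$. Each $\gamma\in\Zset^I$ defines a $\Zset$-grading of $\TT_{t,I}$ with $\deg y_i=\gamma_i$. Let $\ini_\gamma(r)$ be the lowest component of a nonzero element $r$, and let $v_\gamma(r)$ be its degree. Then $v_\gamma$ extends to a valuation of $\FF_I$.

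\begin{lemma}\label{l5}
The group $\Aut(R)$ permutes the valuations $v_\gamma$, $\gamma\in\Zset^I$.
\end{lemma}

\begin{proof}
Let $\psi\in\Aut(R)$. The elements $a_i=\psi(y_i^\ell)$, $i\in I$, lie in $Z\cap C$ and form a transcendence basis of $K_I$. Hence
\[
h=\det\bigl(\theta_j(a_i)/a_i\bigr)_{i,j\in I}
\]
is a nonzero element of $K_I$. It is the value of the form $\psi(\omega)$ on the $\theta_j$, $j\in I$. Since $\psi$ permutes the unramified primes, $\psi(\omega)$ has the regularity property of Lemma \ref{l3}. The height one primes of the normal domain $Z(\TT_t)$ are unramified, and the $\theta_j$ preserve this ring. Therefore $h\in Z(\TT_t)\cap\FF_I\subseteq\TT_{t,I}$.

Consider the identity
\begin{equation}\label{jac}
h\prod_{i\in I}a_i=\det\bigl(\theta_j(a_i)\bigr).
\end{equation}
The $\theta_j$ preserve all of our gradings, so \eqref{jac} gives $v_\gamma(h)\ge0$ for every $\gamma$. As $h$ is a Laurent polynomial, it follows that $h\in\KK^*$. Now fix $\gamma$ and take lowest components in \eqref{jac}:
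\[
\det\bigl(\theta_j(\ini_\gamma a_i)\bigr)=h\prod_{i\in I}\ini_\gamma a_i\ne0.
\]
Thus the central elements $\ini_\gamma a_i$ are algebraically independent.

Let $A$ be the quantum affine space generated by the $y_i$, $i\in I$. The elements $\ini_\gamma\psi(y_i)$ satisfy its defining relations, so $y_i\mapsto\ini_\gamma\psi(y_i)$ defines a homomorphism $\phi:A\to\TT_{t,I}$. We have just seen that $\phi$ is injective on $\KK[y_i^\ell\mid i\in I]$. The domain $A$ is finite over this central subring, so each of its nonzero ideals meets the subring nontrivially. Hence $\phi$ is injective.

Put $\gamma'_i=v_\gamma(\psi(y_i))$. For $0\ne r\in A$, the element $\psi(r)$ is the sum of $\phi(\ini_{\gamma'}r)\ne0$ and terms of higher $\gamma$-degree. Therefore $v_\gamma\circ\psi=v_{\gamma'}$. The same argument applies to $\psi^{-1}$.
\end{proof}

\begin{lemma}\label{l6}
Part {\rm(b)} of Theorem \ref{main} holds. If $R$ is connected graded, then the index in {\rm(b)} is finite, and $\UAut(R)$ acts trivially on $C$.
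\end{lemma}

\begin{proof}
An automorphism $\psi$ of $C$ fixes every $v_\gamma$ if and only if it lies in $\DAut(C)$. Indeed, if $v_\gamma(\psi(y_i))=\gamma_i$ for all $\gamma$, then $y_i$ is the only monomial that occurs in $\psi(y_i)$; the converse is clear. By Lemma \ref{l5}, $G$ normalizes $\DAut(C)$. The permutation of the $v_\gamma$ induced by $\psi\in G$ is determined by the finite sets of monomials that occur in the $\psi(y_i)$, $i\in I$. Hence these sets determine the coset of $\psi$, and there are at most countably many cosets.

Let $R$ be connected graded. The core is a direct sum of weight spaces for $\DAut(C)$. This group contains the one-parameter group defining the grading, so each weight space lies in a single $R^d$ and is finite dimensional. By Lemma \ref{noeth}, the weights form a finitely generated monoid, and its nonzero elements have positive degree. Such a monoid is generated by its finitely many indecomposable elements, so its automorphism group is finite.

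The group $G$ permutes the weight spaces according to automorphisms of this monoid. Hence all $\psi(y_i)$, for $\psi\in G$ and $i\in I$, lie in one finite dimensional space. Only finitely many monomials occur in them, so the index is finite. Finally, each $\psi(y_i)$ is a weight vector, and therefore homogeneous. If $\psi$ comes from a unipotent automorphism, this forces $\psi(y_i)=y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) have been proved. The exponential of a homogeneous LND of positive degree is unipotent, so (c) follows from Lemmas \ref{l1}, \ref{l2} and \ref{l6}.

For (d), Lemmas \ref{l2} and \ref{l4} give $K^{\SAut(R)}=K_I=\Fract(Z\cap C)$. We use two results of \cite{AFKKZ} on a group $H$ generated by the exponentials of a set $\mathcal N$ of LNDs of an irreducible affine variety.

By \cite[Theorem 1.13]{AFKKZ}, finitely many rational $H$-invariants separate the orbits in general position. This gives the first statement of (d), and an open orbit when $C=\KK$.

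By \cite[Theorem 2.2]{AFKKZ}, $H$ is infinitely transitive on an open orbit of dimension at least $2$, provided $\mathcal N$ is closed under conjugation by $H$ and under $\partial\mapsto f\partial$ for $f\in\ker\partial$. The restrictions to $Z$ of the LNDs of $R$ form such a set, and $\dim X=N$.
\end{proof}

\section{Quantum Schubert cell algebras}

In this section the ramification of quantum Schubert cell algebras is expressed through the Weyl group. We then determine the open orbit of Theorem \ref{main}(d) for these algebras in finite type.

\subsection{Ramification and the Weyl group}
Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, and put $d_i=(\alpha_i,\alpha_i)/2$. Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$ with $N\ge2$. Put $w_{\le k}=s_{i_1}\cdots s_{i_k}$, $S(w)=\{i_1,\dots,i_N\}$, and $Q_w=\bigoplus_{i\in S(w)}\Zset\alpha_i$.

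Let $\ep$ be a primitive $\ell$-th root of unity. Denote by $R=\UU_\ep^+[w]$ the specialization at $q=\ep$ of the dual canonical form of the quantum Schubert cell algebra. When all $\ep^{2d_i}\ne1$, this is the De Concini--Kac--Procesi algebra. By \cite[Theorem B and \S7]{GY3}, it is a root of unity specialization in the sense of \S\ref{sCGL}. It is graded by $Q_w$, and connected graded by height.

We recall the following facts from \cite{GY3}; see also \cite[\S3.2]{GY1}. The initial cluster consists of the quantum minors for the pairs of weights $(\varpi_{i_k},w_{\le k}\varpi_{i_k})$. The frozen variables $u_i$ are indexed by $i\in S(w)$ and satisfy
\begin{equation}\label{normal}
u_ir=\ep^{\pm((1+w)\varpi_i,\,\beta)}\,ru_i,\qquad\forall r\in R_\beta,\ \beta\in Q_w,
\end{equation}
with one sign for all $i$ and $\beta$. In every seed, $y^{b^k}$ commutes with $y_j$ for $j\ne k$, and commutes with $y_k$ up to the factor $\ep^{\pm2d_{i_k}}$.

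We call $\ell$ \emph{good} if $\ell>1$ is odd and coprime to all $d_i$. Set
\[
\Lambda=\Bigl\{g\in\Zset^{S(w)}\Bigm|\bigl\langle(1+w)\textstyle\sum_ig_i\varpi_i,\alpha_j^\vee\bigr\rangle\in\ell\Zset,\ \forall j\in S(w)\Bigr\}.
\]

\begin{lemma}\label{rad}
Let $\ell$ be good. In any seed, $y^g$ is central if and only if $\ell\mid g_k$ for all $k\in\ex$ and the frozen part of $g$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
If $y^g$ commutes with $y^{b^k}$, then $\ep^{2d_{i_k}g_k}=1$, so $\ell\mid g_k$. The $y_k^\ell$ are central, and the weights of $R$ span $Q_w$. The statement now follows from \eqref{normal}.
\end{proof}

\begin{theorem}\label{det}
Let $\ell$ be good. If $\ell$ does not divide the determinant of $1+w$ on $Q_w$, then $\UU_\ep^+[w]$ satisfies the equivalent conditions of Corollary \ref{dich}. If $\ell$ is prime, the converse holds.
\end{theorem}

\begin{proof}
The lattice $\Lambda$ is the kernel modulo $\ell$ of an integer matrix $A$. Up to transposition, $A$ is the matrix of $1+w^{-1}$ on the span of the $\alpha_j^\vee$, $j\in S(w)$. So $\det A=\pm\det(1+w)$. If $g\in\Lambda$ and $g_i=1$, then $\ell\mid\det A$. Conversely, if $\ell$ is a prime divisor of $\det A$, some $g\in\Lambda$ has a coordinate equal to $1$. Apply Lemmas \ref{rad} and \ref{ram}(b).
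\end{proof}

\subsection{Transitivity on the Azumaya locus}

\begin{theorem}\label{azu}
Assume that $\g$ is finite dimensional, that $\ell$ is good, and that no frozen variable of $R=\UU_\ep^+[w]$ is ramified. Then $\SAut(R)$ acts infinitely transitively on the set of isomorphism classes of all simple $R$-modules of maximal dimension.
\end{theorem}

\begin{corollary}
The conclusion of Theorem \ref{azu} holds for $\UU_\ep^+(\g)$, with $\g\ne\mathfrak{sl}_2$ simple and $\ell$ good. It also holds for the algebra of $n\times n$ quantum matrices, with $n\ge2$ and $\ell>1$ odd.
\end{corollary}

\begin{proof}
In the first case, $w=w_0$. Write $-w_0\varpi_i=\varpi_{i^*}$. Then $1+w_0$ kills $\varpi_i$ if $i=i^*$, and it kills $\varpi_i+\varpi_{i^*}$ otherwise. In the second case, $\g=\mathfrak{sl}_{2n}$ and $w$ interchanges $j$ and $j+n$ for $j\in[1,n]$; see \cite{MC}. Then $1+w$ kills $\varpi_n$ and all $\varpi_{n+j}-\varpi_j$ with $j<n$. In both cases \eqref{normal} shows that every frozen variable occurs with exponent $1$ in a central monomial.
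\end{proof}

The central monomials in this proof exist for every $\ep$. So Corollary \ref{CY} gives infinite transitivity on a dense open set for these algebras at all roots of unity.

\begin{example}
For $\g=\mathfrak{sl}_3$, put $u=E_2E_1-\ep^{-1}E_1E_2$. The Serre relations read $uE_1=\ep E_1u$ and $E_2u=\ep uE_2$. The simplest of the automorphisms constructed below fixes $E_2$ and sends $E_1$ to $E_1+E_2^{\ell-1}u^{\ell-1}$.
\end{example}

\subsection{Proof of Theorem \ref{azu}}
Take $\ep^{1/2}$ to be a primitive $\ell$-th root of unity. Let $Z_0\subseteq Z$ be the intersection, over all seeds, of the spans of the monomials $y^{\ell g}\in\TT_t^+$. The $\ell$-th powers of the cluster variables satisfy the classical exchange relations, and $Z_0$ is the classical upper cluster algebra \cite{NTY,HLY}. By \cite{GY3} at $q=1$, together with Proposition \ref{spec} (see also \cite{GLS1}), $Z_0$ is the polynomial ring of functions on the Schubert cell $\Sigma=BwB/B$. Up to scalars, the $\ell$-th powers of the initial variables are the generalized minors
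\[
nwB\longmapsto\Delta_{\varpi_{i_k},\,w_{\le k}\varpi_{i_k}}(n),
\]
where $n$ lies in the unipotent radical of $B$. Put $F_i=u_i^\ell$. The monomials $u^g$, for $g$ in distinct classes modulo $\ell$, are linearly independent over $\Fract Z_0$. So Lemma \ref{rad} gives
\begin{equation}\label{center}
Z=\bigoplus_{g\in\Lambda\cap[0,\ell-1]^{S(w)}}Z_0u^g.
\end{equation}

For $i\in S(w)$, let $\xi_i$ be the vector field on $\Sigma$ given by the left action of the root subgroup for $\alpha_i$. It kills $\Delta_{\varpi_j,\mu}$ for $j\ne i$. It sends $\Delta_{\varpi_i,\mu}$ to $\Delta_{s_i\varpi_i,\mu}$, and it kills the latter. These root subgroups generate a group that is transitive on $\Sigma$. Hence the Lie algebra generated by the $\xi_i$ spans every tangent space of $\Sigma$.

\begin{lemma}\label{lift}
Let $g\in\Lambda$ satisfy $g_i=1$ and $g_j\le0$ for $j\ne i$, and put $z=u^g$. There is an LND $\partial$ of $R$ with
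\[
\partial|_{Z_0}=\ell F_iz^{-1}\xi_i\qquad\text{and}\qquad\partial(z)=\xi_i(F_i).
\]
\end{lemma}

\begin{proof}
We first find a seed in which $\xi=\xi_i$ moves only one variable. Let $k_1<\dots<k_r$ be the positions of $i$ in the reduced expression. In the initial seed put $Y_m=y_{k_m}^\ell$ and $Y_0=1$, so that $Y_r=F_i$. The identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ} gives
\begin{equation}\label{FZ}
Y_m\,\xi(Y_{m+1})=\xi(Y_m)\,Y_{m+1}+M_m,\qquad0\le m<r.
\end{equation}
Here $M_m$ is a nonzero scalar times a monomial in the initial classical variables attached to letters other than $i$.

Let $t_m$ be the seed obtained by mutating the initial one at $k_1,\dots,k_{m-1}$ in turn. We claim that $\xi$ kills all classical variables of $t_m$ except $Y_m,\dots,Y_r$, and that $\xi(Y_m)$ is a nonzero scalar times a monomial in the killed variables. For $m=1$ this follows from \eqref{FZ}.

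Assume the claim for some $m<r$. The right side of \eqref{FZ} is $VQ$, where $V$ is a monomial in the killed variables and $Q$ is a binomial with coprime terms. As $Q$ has degree one in $Y_{m+1}$, it is irreducible. Let $Y_mY_m'=Q'$ be the classical exchange relation of $t_m$ at $k_m$. Then $\xi(Y_{m+1})=Y_m'VQ/Q'$ is a Laurent polynomial in the seed $t_{m+1}$. So $Q'$ divides $Q$ up to a monomial, and hence $Q'$ is a scalar multiple of $Q$. Thus $\xi(Y_{m+1})$ is a nonzero scalar multiple of $VY_m'$. Since $\xi^2(Y_{m+1})=0$, we get $\xi(Y_m')=0$. This proves the claim.

In the seed $t=t_r$ we therefore have $\xi=P\,\partial/\partial F_i$, where $P=\xi(F_i)$ is a scalar times a monomial, with nonnegative exponents, in the other classical variables. Put $\partial=Pz^{-1}\theta_{t,i}$. It satisfies the two stated formulas and is an LND of $\TT_t^+$. It remains to show that it preserves $R$.

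The classical cluster variables are irreducible in the polynomial ring $Z_0$ \cite[Theorem 1.3]{GLS2}. Hence $f_t$ and the $f_{\mu_kt}$, $k\in\ex$, have no common factor. For every seed $t'$, the algebra $\TT_{t'}^+$ is a free module over $Z_0[f_{t'}^{-1}]$. It follows that
\[
R=\TT_t^+\cap\bigcap_{k\in\ex}\TT_{\mu_kt}^+.
\]
So it suffices to show that $\partial$ maps the variables of each $\mu_kt$ into $R$. This is clear for $u_i$, and $\partial$ kills all the others except possibly $y_k'$.

If $\partial(y_k')\ne0$, it is a scalar multiple of $Pz^{-1}y_k^{-1}M$, where $M$ is the monomial in \eqref{exch} that involves $u_i$. In this case $\xi\bigl((y_k')^\ell\bigr)\in Z_0$ is a nonzero multiple of $Py_k^{-\ell}M^\ell F_i^{-1}$. By \eqref{nonunit}, $y_k^\ell$ divides $P$. Thus $\partial(y_k')$ is a scalar times a monomial with nonnegative exponents, and it lies in $R$.
\end{proof}

\begin{lemma}\label{bdry}
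Let $\m$ be a point of the Azumaya locus, and suppose that $S=\{j\mid F_j\in\m\}$ is nonempty. Then there are $i\in S$ and $g\in\Lambda$ with $g_i=1$, $g_j=0$ for $j\in S\setminus\{i\}$, and $\xi_i(F_i)\notin\m$.
\end{lemma}

\begin{proof}
Let $j\in S$. By \eqref{center} and Lemma \ref{ram}(a), the ideal $\p_j$ is generated by the $u^g$ with $g\in\Lambda$, $g\ge0$ and $g_j>0$. The ideals of the Azumaya algebra $R_\m$ are extended from its center, so $u_jR_\m=\p_jR_\m$. Hence the normal elements $u_j^{-1}u^g$ generate the unit ideal of $R_\m$. This ring has a unique maximal ideal, so one of them is a unit. We obtain $g^{(j)}\in\Lambda$ whose restriction to $S$ is the $j$-th standard basis vector.

Put $z_j=u^{g^{(j)}}$. Let $Z'$ be the span over $Z_0$ of the $u^g$ with $g\in\Lambda$ and $g|_S=0$. It arises from $Z_0[F_j^{-1}\mid j\notin S]$ by extracting roots of units, so it is \'etale over $Z_0$. By \eqref{center},
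\[
Z[F_j^{-1}\mid j\notin S]=Z'[z_j\mid j\in S]/(z_j^\ell-c_jF_j\mid j\in S)
\]
for units $c_j$ of $Z'$. The iterated skew polynomial ring $R$ has finite global dimension, so $Z_\m$ is regular \cite[Chapter III.1]{BG}. Since $\ell\ge2$ and all $z_j$ vanish at $\m$, the Jacobian criterion shows that the $dF_j$, $j\in S$, are linearly independent at the image $x\in\Sigma$ of $\m$. Thus the common zero set $\Sigma_S$ of these $F_j$ is smooth of codimension $|S|$ at $x$.

Let $x\in B_-vB/B$, where $B_-$ is the opposite Borel subgroup. The function $F_j$ vanishes at $x$ exactly when $v\varpi_j\ne\varpi_j$. So $S$ is the set of letters that occur in $v$.

Let $c\le v$ be a product of the $s_j$, $j\in S$, each taken once. The Richardson variety $\overline{B_-cB/B}\cap\overline\Sigma$ is irreducible of dimension $N-|S|$ and contains $x$ \cite{Ri}. Its intersection with $\Sigma$ is therefore a component of $\Sigma_S$ through $x$. Different elements $c$ give different components, so $c$ is unique.

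Suppose a reduced expression of $v$ repeated a letter. Between two consecutive occurrences there would be a simple reflection not commuting with it. Using the first or the second occurrence would then give two different elements $c$. Hence $v=c$.

Let $i$ be the first letter of $v$. Then $v\varpi_i=s_i\varpi_i$. Up to a scalar, $\xi_i(F_i)=\Delta_{s_i\varpi_i,w\varpi_i}$, and this minor has no zeros on $\Sigma\cap B_-vB/B$. We may take $g=g^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{azu}]
By Corollary \ref{CY}, $\SAut(R)$ has an open orbit $O$ inside the Azumaya locus, on which it is infinitely transitive. We must show that every Azumaya point $\m$ lies in $O$. We use induction on the number of $F_j$ that vanish at $\m$.

Let $X^\circ\subseteq X$ be the set where no $F_j$ vanishes. By \eqref{center} it is \'etale over $\Sigma$. On $X^\circ$, each $\xi_i$ lifts to a unit multiple of an LND from Lemma \ref{lift}. The ideal of $X\setminus O$ is nonzero and stable under all LNDs of $R$. Its localization to $X^\circ$ is therefore stable under the Lie algebra generated by the $\xi_i$, which spans every tangent space. A nonzero ideal with this property is the unit ideal, since otherwise we could lower the order of vanishing of its elements at a point indefinitely. Hence $X^\circ\subseteq O$.

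Now suppose that $S=\{j\mid F_j\in\m\}$ is nonempty, and take $i$ and $g$ from Lemma \ref{bdry}. After subtracting multiples of $\ell$, we may assume $g_j\le0$ for $j\notin S$. Let $z=u^g$ and $\partial$ be as in Lemma \ref{lift}. The $F_j$ with $j\ne i$ are constant on the orbit of $\m$ under the automorphisms $\exp(c\partial)$, $c\in\KK$. So $z$ is regular along this orbit, and $z^\ell$ is a unit multiple of $F_i$ there. Since $\partial(z)=\xi_i(F_i)$ does not vanish at $\m$, the function $z$ is not identically zero on the orbit. Thus the orbit contains an Azumaya point at which fewer $F_j$ vanish. By induction, $\m\in O$.
\end{proof}

\end{document}
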